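\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bX}{\mathbb X}
\newcommand{\cS}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fT}{\mathfrak T}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\hb}{\hbar}
\newcommand{\sh}{\mathrm S_\hbar}
\newcommand{\spl}{\mathrm S_+}
\newcommand{\qh}{\mathrm Q_\hbar}
\newcommand{\uh}{U_\hbar}
\newcommand{\Dh}{\mathscr D_\hbar}
\newcommand{\X}{\mathscr X}
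\newcommand{\M}{\mathbf M}
\newcommand{\MM}{\overline{\mathbf M}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\OO}{\mathbf O}
\newcommand{\KK}{\mathbf K}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Gv}{{\check G}}
\newcommand{\Tv}{{\check T}}
\newcommand{\alv}{{\check\alpha}}
\newcommand{\rhov}{{\check\rho}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\coH}{\mathsf H}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\Mt}{\mathcal M^{\mathrm{top}}}
\newcommand{\Ma}{\mathcal M^{\mathrm{alg}}}
\newcommand{\Mg}{\mathcal M^{\mathrm{geom}}}
\newcommand{\At}{\mathsf A^{\mathrm{top}}}
\newcommand{\Aa}{\mathsf A^{\mathrm{alg}}}
\newcommand{\Ag}{\mathsf A^{\mathrm{geom}}}
\newcommand{\kt}{\kappa^{\mathrm{top}}}
\newcommand{\ka}{\kappa^{\mathrm{alg}}}
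\newcommand{\id}{\mathrm{id}}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\tbox}{\mathbin{\widetilde\boxtimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title{Cofibers of spherical perverse sheaves and the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ginzburg and Riche that identifies the equivariant cohomology of cofibers of spherical perverse sheaves with spaces of differential operators on $G/U$, and with spaces of intertwiners of universal Verma modules. These spaces turn out to be the eigenspaces of one explicit triangular matrix, which is a Chern class on one side and a Casimir operator on the other. We also prove the compatibility with the Weyl group symmetries and with convolution. No reduction to semisimple rank one is needed.
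\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Gv$ be a complex connected reductive group, with maximal torus $\Tv$ and affine Grassmannian $\Gr$. The geometric Satake equivalence $\cS$ turns the cohomology $V=\coH^\bullet(\Gr,\cF)$ of a spherical perverse sheaf $\cF$ into a representation of the dual group $G$. Ginzburg and Riche \cite{GR} showed how to recover from $V$ the cofibers of $\cF$ at the $\Tv$-fixed points, equivariantly for $A=\Tv\times\C^\times$, where $\C^\times$ rotates loops. In this paper we give a new and much shorter proof of their theorem.

\subsection{}
Let $B=TU$ be the Borel subgroup of $G$ that comes with $\cS$, let $\ft$ be the Lie algebra of $T$, and put $\sh=\mathrm S(\ft)[\hb]=\coH^\bullet_A(\mathrm{pt})$. To a weight $\la\in\bX=X^*(T)$ one attaches three graded $\sh$-modules:
\[
\Mt_{\cF,\la}=\coH^\bullet_A(i_\la^!\cF),\qquad
\Mg_{V,\la}=\bigl(V\ot\Dh(G/U)_\la\bigr)^G,\qquad
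\Ma_{V,\la}=\Hom\bigl(\M(0),V\ot\M(\la)\bigr).
\]
Here $i_\la$ is the inclusion of a fixed point, $\Dh$ stands for asymptotic differential operators, and $\M(\la)$ is a universal Verma module. Each family carries operators $\mathsf A_w$, indexed by the Weyl group $W$. They come respectively from the normalizer of $\Tv$, from partial Fourier transforms, and from embeddings of Verma modules. Each family also carries a product $\mathsf{Conv}$. All definitions are recalled in Section~\ref{sec:statement}.

\begin{thm*}[{\cite[\S1.5]{GR}}]
For every spherical perverse sheaf $\cF$ and every $\la\in\bX$ there are canonical isomorphisms of graded $\sh$-modules
\[
\Mt_{\cF,\la}\ \cong\ \Mg_{\cS(\cF),\la}\ \cong\ \Ma_{\cS(\cF),\la}.
\]
They intertwine the operators $\mathsf A_w$ and the products $\mathsf{Conv}$.
\end{thm*}

\subsection{}
The proof in \cite{GR} compares two submodules of $V_\la\ot\sh$ along each affine root hyperplane. For this, all the structures are shown to be compatible with restriction to Levi subgroups, and are computed in semisimple rank one. One also needs to know beforehand that $\Dh(G/U)_\la$ is free, which rests on Broer's vanishing theorem and on the Gelfand--Graev action.

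We work instead in $V\ot\sh$, with the operator
\[
\mathsf C(v)=e\cdot v+c_\nu\, v\qquad(v\in V_\nu),
\]
where $e$ is a principal nilpotent element and the $c_\nu\in\sh$ are distinct linear forms. Push-forward to $\Gr$ maps $\Mt_{\cF,\la}$ to the $c_\la$-eigenspace, because $\mathsf C$ is a Chern class. The Whittaker functional maps $\Ma_{V,\la}$ to the same eigenspace, because $\mathsf C$ computes the Casimir operator. The ranks agree, so it is enough to show that both maps are injective with saturated image. This follows from injectivity statements at the single point $0\in\operatorname{Spec}\sh$: a weight argument on one side, and the density of the regular nilpotent $B$-orbit on the other.

Two further observations give the compatibilities. First, a symmetry of $(V\ot\sh,\mathsf C)$ is determined by its value at $0$. This forces a simple reflection $s_\alpha$ to act on $\coH^\bullet_A(\Gr,\cF)$ by the closed formula $(1-\hb f_\alpha)^{\alv/\hb}\circ s_\alpha$, which also describes the embeddings of Verma modules. Second, up to torsion, everything is generated under $\mathsf{Conv}$ by highest and lowest weight vectors. So the Fourier transforms and the products need only be compared on those.

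\subsection{}
The closest earlier work is the following. Bezrukavnikov and Finkelberg \cite{BF} identified the total equivariant cohomology of $\cF$ with a Kostant--Whittaker reduction. Ginzburg and Kazhdan \cite{GK} described $\mathscr D(G/U)$, and singular vectors in $V\ot\M(\la)$, inside a Whittaker reduction, by deforming a result on the geometry of $T^*(G/U)$. Using \cite{BF,GR}, they deduced that the cofiber is an annihilator submodule of the total cohomology \cite[\S1.4]{GK}. Ginzburg later proved this last fact for general pure sheaves \cite[\S1.1]{Gi3}, by methods going back to \cite{Gi1}. Thus the idea of placing both sides in the total cohomology is due to these authors. Assembling their results gives another route to the isomorphism, but it contains the rank one reduction of \cite{BF}, and the comparison with Fourier transforms is not carried out in \cite{GK}. We use none of these results. The theorem has been extended to Levi subgroups in \cite{Ma} (for $\hb=0$) and in \cite{MWY}, where it serves as an input.

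Several of our computations have precedents. At $\hb=0$, the description of the Chern class is in \cite{YZ}. Lemma~\ref{lem:casimir} is a variant of Kostant's derivation of the Toda Hamiltonian \cite{Ko2}. Intertwiners are composed with Whittaker vectors to diagonalize the center in \cite{FSTV}. The definition of $\Aa$ and the argument for its multiplicativity come from the dynamical Weyl group \cite{TV,EV}.

From the literature we use the Satake equivalence with its weight functors and fusion product \cite{MV}, the fact that the Chern class acts as a principal nilpotent element \cite{Gi2,YZ}, the construction of partial Fourier transforms \cite{KL,BBP}, and general facts on weights, localization and semisimple Lie algebras. The paper \cite{GR} is used only for definitions.

\subsection{Description of the paper}
Section~\ref{sec:statement} contains the definitions and the precise statements. Sections~\ref{sec:verma}, \ref{sec:D} and~\ref{sec:satake} treat the algebraic, geometric and topological families. The main results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:classical} deduces their classical analogues.

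\subsection{Conventions}\label{ss:conv}
We work over $\C$. In $\sh$, both $\ft$ and $\hb$ have degree $2$. We write $\spl$ for the augmentation ideal of $\sh$ and $\qh$ for its fraction field. A submodule is \emph{saturated} if the quotient is torsion-free. By the graded Nakayama lemma, a homogeneous map of finite free graded $\sh$-modules that is injective modulo $\spl$ is split injective.

For $\la\in\bX$, let $\tau_\la$ be the $\C[\hb]$-algebra automorphism of $\sh$ with $\tau_\la(t)=t+\hb\la(t)$ for $t\in\ft$. For $\mu\in\ft^*$, we write $x\mapsto x(\mu)$ for specialization along $\hb\mapsto1$, $t\mapsto\mu(t)$. A homogeneous element of a free module vanishes if $x(\mu)=0$ for a Zariski dense set of $\mu$. The letter $\alpha$ always denotes a simple root of $G$, and $\beta$ a positive root. The half sums of positive roots and coroots are $\rho$ and $\rhov$, and $\g=\fu\oplus\ft\oplus\fu^-$ is the triangular decomposition.

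\section{Statement of the main results}\label{sec:statement}

\subsection{The affine Grassmannian}\label{ss:Gr}
Put $\KK=\C(\!(z)\!)$, $\OO=\C[\![z]\!]$ and $\Gr=\Gv(\KK)/\Gv(\OO)$. We identify a character of $A$ with the Chern class of the corresponding line, so that $z$ has weight $\hb$. Each $\la\in\bX=X_*(\Tv)$ gives an element $z^\la\in\Tv(\KK)$, a fixed point $i_\la:\{\bla\}\hookrightarrow\Gr$, and a semi-infinite orbit $t_\la:\fT_\la=\check U^-(\KK)\cdot\bla\hookrightarrow\Gr$.

Throughout, $\cF$ is a $\Gv(\OO)$-equivariant perverse sheaf and $V=\cS(\cF)$. We set $\Mt_{\cF,\la}=\coH^\bullet_A(i_\la^!\cF)$. Push-forward to $\fT_\la$ gives a map
\[
\kt:\Mt_{\cF,\la}\to\coH^\bullet_A(\fT_\la,t_\la^!\cF)=V_\la\ot\sh
\]
(see \S\ref{ss:equiv} for the equality).

The root vectors are those of \cite[\S6.5]{GR}. Let $\check L_\alpha\subset\Gv$ be the Levi subgroup attached to $\alpha$. Then $e_\alpha\in\g_\alpha$ is defined by cup product with the Chern class of the ample generator of the Picard group of the neutral component of $\Gr_{\check L_\alpha}$. We choose nonzero $e_\beta\in\g_\beta$ arbitrarily for the other positive roots, and define $f_\beta\in\g_{-\beta}$ by $[e_\beta,f_\beta]=\check\beta$.

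\subsection{Asymptotic Verma modules}\label{ss:verma}
Let $\uh(\g)$ be the graded $\C[\hb]$-algebra generated by $\g$, in degree $2$, with relations $xy-yx=\hb[x,y]$. Consider the right module $\M=\uh(\g)/\fu\,\uh(\g)$, with generator $\bv$. The bimodule $\M(\la)$ is $\M$ with the left $\sh$-action
\[
t\cdot\bv u=\bv\,\bigl(t-\hb(\la+\rho)(t)\bigr)\,u .
\]
It is freely generated by $\bv$ as an $(\sh,\uh(\fu^-))$-bimodule. The group $B$ acts on $\M(\la)$ by the adjoint action twisted by $-\la$. On the weight space $\M(\la)_{-\nu}$, right multiplication by $t\in\ft$ equals the left action of $t+\hb(\nu+\rho)(t)$.

We make $V\ot\M(\la)$ a right module by $(v\ot y)\cdot x=v\ot yx-\hb\,xv\ot y$ for $x\in\g$. Write $\ad$ for the differential of the diagonal $B$-action. Then $m\cdot x=-\hb\ad x(m)$ for $x\in\fu$. It follows that evaluation at $\bv$ is an isomorphism
\[
\Ma_{V,\la}:=\Hom_{(\sh,\uh(\g))}\bigl(\M(0),V\ot\M(\la)\bigr)\ \simto\ \bigl(V\ot\M(\la)\bigr)^B .
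\]
We identify the two sides, and write $\varphi_m$ for the morphism with $\varphi_m(\bv)=m$. We grade $V\ot\M(\la)$ so that $V\ot\bv$ has degree $\la(2\rhov)$. (In \cite{GR} the opposite shift is put on $\Mt$ instead.) The map $\ka:\Ma_{V,\la}\to V_\la\ot\sh$ takes the component in $V_\la\ot\sh\bv$.

\subsection{Differential operators on $G/U$}\label{ss:DX}
Let $\X=G/U$, and let $\Dh(\X)$ be the Rees algebra of the algebra of differential operators on $\X$. For $x\in\g$ define $R_x\in\Dh(G)$ by
\[
(R_xh)(g)=\hb\,\tfrac{d}{d\epsilon}h\bigl(g\exp(-\epsilon x)\bigr)\big|_{\epsilon=0}.
\]
This extends to an anti-homomorphism $u\mapsto R_u$ on $\uh(\g)$. Let $\Dh(\X)_\la$ be the $\la$-weight space for right translation by $T$. We set $\Mg_{V,\la}=(V\ot\Dh(\X)_\la)^G$, with grading shifted by $\la(2\rhov)$ as above. Here $t\in\ft$ acts by left multiplication by $R_t-\hb\rho(t)$; this is the twisted module structure of \cite{GR}. In \S\ref{ss:D-M} we recall the standard isomorphism $\Mg_{V,\la}\cong\Ma_{V,\la}$.

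\subsection{The operator $\mathsf C$}\label{ss:C}
Fix an embedding $\Gv\subset\mathrm{SL}(\check V)$. Let $\varpi$ run over the weights of $\check V$, with multiplicities, viewed as elements of $\ft$. For $\la,\mu\in\ft^*$ put
\[
(\la,\mu)=\sum_\varpi\la(\varpi)\mu(\varpi),\qquad \iota(\la)=\sum_\varpi\la(\varpi)\,\varpi,\qquad c_\la=\iota(\la)+\tfrac\hb2(\la,\la)\in\sh .
\]
The form is $W$-invariant, and positive definite on $\bX$. Hence the $c_\la$ are distinct, even modulo $\hb$, and $w(c_\la)=c_{w\la}$. Set $q_\beta=(\beta,\beta)/2$, so that $\iota(\beta)=q_\beta\check\beta$, and set $e=\sum_\alpha q_\alpha e_\alpha$.

Grade $\HH_V=V\ot\sh$ by placing $V_\nu$ in degree $\nu(2\rhov)$. Define
\[
\mathsf C(v\ot p)=ev\ot p+v\ot c_\nu p\quad(v\in V_\nu),\qquad\qquad \EE_{V,\la}=\ker(\mathsf C-c_\la)\subset\HH_V .
\]
The operator $\mathsf C$ is block triangular, and its diagonal blocks are distinct scalars. So it is diagonalizable over $\qh$, the module $\EE_{V,\la}$ has rank $\dim V_\la$, and the projection $\EE_{V,\la}\to V_\la\ot\sh$ is injective.

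Let $\chi$ be the character of $\fu^-$ with $\chi(f_\alpha)=1$ for all $\alpha$. The \emph{Whittaker functional} is
\[
\psi:V\ot\M(\la)\to\HH_V,\qquad v\ot p\,\bv u\mapsto v\ot p\,\chi(u)\qquad(p\in\sh,\ u\in\uh(\fu^-)).
\]
In \S\ref{ss:equiv} we identify $\coH^\bullet_A(\Gr,\cF)$ with $\HH_V$. Push-forward along $i_\la$ then gives a map $\gamma:\Mt_{\cF,\la}\to\HH_V$.

\begin{thm}\label{thm:iso}
The maps $\psi$ and $\gamma$ are isomorphisms of graded $\sh$-modules
\[
\Ma_{V,\la}\ \simto\ \EE_{V,\la}\ \xleftarrow{\sim}\ \Mt_{\cF,\la},
\]
and $\EE_{V,\la}$ is a free direct summand of $\HH_V$. The maps $\ka$ and $\kt$ are injective, and $\zeta=\gamma^{-1}\psi$ satisfies $\kt\circ\zeta=\ka$.
\end{thm}

The last equality shows that $\zeta$ does not depend on $\check V$, and that it is the isomorphism constructed in \cite[\S2.2]{GR}.

\subsection{Weyl group symmetries}\label{ss:W}
In each family, $\mathsf A_w$ is a \emph{$w$-semilinear} bijection from the module with index $\la$ to the one with index $w\la$; that is, $\mathsf A_w(pm)=w(p)\mathsf A_w(m)$ for $p\in\sh$. The operators $\At_w$ are induced by the action of $N_\Gv(\Tv)$ on $\Gr$, and they satisfy $\At_x\At_y=\At_{xy}$. In the other two families one defines $\mathsf A_s$ for $s=s_\alpha$, and composes along reduced expressions.

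For $\mu\in\ft^*$, let $\MM(\mu)$ be the right Verma module of $\g$ whose generator $\bv$ satisfies $\bv\fu=0$ and $\bv t=(\mu+\rho)(t)\bv$. For $m\in\Ma_{V,\la}$, specialization gives a morphism $\varphi_m(\mu):\MM(\mu)\to V\ot\MM(\la+\mu)$. If $n=-\mu(\alv)\in\Z_{\ge0}$, there is an embedding
\[
j_\mu:\MM(s\mu)\hookrightarrow\MM(\mu),\qquad\bv\mapsto\bv f_\alpha^{\,n}.
\]
The operator $\Aa_s$ is the $s$-semilinear map of degree $0$ such that, for $m'=\Aa_s(m)$,
\begin{equation}\label{eq:Theta}
\varphi_m(\mu)\circ j_\mu=(\id_V\ot j_{\la+\mu})\circ\varphi_{m'}(s\mu)\qquad\text{for }\mu\in\bX\text{ with }\mu(\alv)\ll0 .
\end{equation}
This is the defining formula of \cite[\S4.5]{GR} at $\hb=1$. The embeddings used there are $(-1)^nj_\mu/n!$, and the renormalizing factor there cancels these constants. Uniqueness is clear by density. We prove existence in \S\ref{ss:simple}.

The operator $\Ag_s$ is $\id_V\ot\mathbf F_\alpha$, where $\mathbf F_\alpha$ is the partial Fourier transform \cite[\S2.1]{KL}, \cite[\S3]{BBP}. This is a $G$-equivariant $\C[\hb]$-algebra automorphism of $\Dh(\X)$ that maps $\Dh(\X)_\la$ onto $\Dh(\X)_{s\la}$, $s$-semilinearly. It is defined on a finite central cover of $G$ with simply connected derived group, and descends to $G$. For such a cover it has the following description. Write $T=T'\times\alv(\C^\times)$. Let $N^-$ be the unipotent radical of the opposite minimal parabolic subgroup attached to $\alpha$, and let $\phi_\alpha:\mathrm{SL}_2\to G$ be given by $e_\alpha,f_\alpha$. The map $(n,t,g)\mapsto nt\phi_\alpha(g)U$ identifies $N^-\times T'\times(\C^2\smallsetminus0)$ with an open subset of $\X$, the coordinates $(a,b)$ on $\C^2$ being the first column of $g$. In this chart $\mathbf F_\alpha$ is the identity on $\Dh(N^-\times T')$, and
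\begin{equation}\label{eq:Fourier}
a\mapsto-\partial_b,\qquad b\mapsto\partial_a,\qquad\partial_a\mapsto b,\qquad\partial_b\mapsto-a,
\end{equation}
where $[\partial_a,a]=[\partial_b,b]=\hb$.

\begin{rem}
Formula \eqref{eq:Fourier} fixes the sign of the symplectic form on $\C^2$. The other sign multiplies $\Ag_s$ by $(-1)^{\la(\alv)}$, so in general only one choice can match $\At_s$. The coordinate formulas in \cite[Appendix B]{GR} have the other sign. With $R_x$ as above, the case $G=\mathrm{SL}_2$, $V=\C^2$ shows that \eqref{eq:Fourier} is the one required.
\end{rem}

\begin{thm}\label{thm:W}
The isomorphisms $\Mt_{\cF,\la}\cong\Ma_{V,\la}\cong\Mg_{V,\la}$ identify $\At_w$, $\Aa_w$ and $\Ag_w$ for all $w\in W$.
\end{thm}

In particular, the last two do not depend on the reduced expression of $w$.

\subsection{Convolution}\label{ss:convolution}
In each family we write $m*m'$ for $\mathsf{Conv}(m\ot m')$. If $m$ has indices $(V,\la)$ and $m'$ has indices $(V',\mu)$, then $m*m'$ has indices $(V\ot V',\la+\mu)$, and
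\[
(pm)*m'=p\,(m*m'),\qquad m*(pm')=\tau_\la(p)\,(m*m').
\]
The geometric product is multiplication in $\Dh(\X)$. The algebraic product is composition, $\varphi_{m*m'}=(\id_V\ot\varphi_{m'})\circ\varphi_m$, where $\varphi_{m'}$ is viewed as a map of right modules $\M\to V'\ot\M$.

For the topological product, recall that $\cF\star\cF'$ is the direct image of $\cF\tbox\cF'$ under the multiplication map $\Gv(\KK)\times^{\Gv(\OO)}\Gr\to\Gr$. The map $x\mapsto[z^\la,x]$ identifies $\Gr$ with the fiber over $\bla$ of the first projection. It is $A$-equivariant up to the automorphism $(t,a)\mapsto(t\la(a),a)$, and the $!$-restriction of $\cF\tbox\cF'$ along it is $i_\la^!\cF\boxtimes\cF'$. Push-forward from this fiber gives a pairing
\begin{equation}\label{eq:pairing}
\Mt_{\cF,\la}\times\coH^\bullet_A(\Gr,\cF')\to\coH^\bullet_A(\Gr,\cF\star\cF'),\qquad(m,h)\mapsto m\diamond h,
\end{equation}
with $m\diamond ph=\tau_\la(p)(m\diamond h)$. The same construction with supports in the point $[z^\la,\bmu]$ defines $m*m'$, as in \cite[\S8.1]{GR}. Thus $\gamma(m*m')=m\diamond\gamma(m')$.

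All three products are natural and associative. In the topological case, both ways of multiplying three classes are the push-forward from the point $[z^\la,z^\mu,\bnu]$ of the triple twisted product. The topological product commutes with $\At_w$, because its construction is equivariant under $N_\Gv(\Tv)$.

\begin{thm}\label{thm:conv}
The isomorphisms $\Mt_{\cF,\la}\cong\Ma_{V,\la}\cong\Mg_{V,\la}$ identify the three products.
\end{thm}

\section{Morphisms between universal Verma modules}\label{sec:verma}

\subsection{The Whittaker functional}

\begin{lem}\label{lem:split}
The following map of $\sh$-modules is split injective:
\[
\delta:\bigl(V\ot\M(\la)\bigr)^T\to\HH_V\oplus\bigoplus_\alpha\bigl(V\ot\M(\la)\bigr)_\alpha,\qquad m\mapsto\bigl(\psi(m),(\ad e_\alpha(m))_\alpha\bigr).
\]
\end{lem}

\begin{proof}
Both sides are finite free graded modules. The map $\ad e_\alpha$ preserves degrees. So does $\psi$ on $T$-invariants: if $v\ot\bv f_{\beta_1}\cdots f_{\beta_k}$ is $T$-invariant and is not killed by $\psi$, then all the $\beta_i$ are simple, and $v$ has degree $\la(2\rhov)+2k$ in $\HH_V$. It is therefore enough to prove injectivity modulo $\spl$.

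As a $B$-module, $\M(\la)/\spl\M(\la)=\mathrm S(\g/\fb)\ot\C_{-\la}$. So an element of the kernel of $\delta$ modulo $\spl$ is a $B$-equivariant polynomial map $(\g/\fb)^*\to V\ot\C_{-\la}$ that vanishes at $\chi$. An invariant form identifies $(\g/\fb)^*$ with $\fu$, and $\chi$ with a sum of nonzero simple root vectors. The $B$-orbit of such an element is dense in $\fu$ \cite{Ko1}. Hence the map is zero.
\end{proof}

\subsection{The Casimir operator}
The form of \S\ref{ss:C} defines the central element
\[
\Omega=\sum_\varpi\varpi^2-2\hb\,\iota(\rho)+2\sum_\beta q_\beta\,e_\beta f_\beta\ \in\ \uh(\g).
\]
Put $\Omega_0=\sum_\varpi\varpi^2-\hb^2(\rho,\rho)\in\sh$. By \S\ref{ss:verma}, right multiplication by the first two terms of $\Omega$ acts on $\M(\la)_{-\nu}$ as $\Omega_0+2\hb c_\nu$. Evaluating on $\bv$, we see that $\Omega$ acts on all of $\M(\la)$ as $\Omega_0+2\hb c_\la$.

\begin{lem}\label{lem:casimir}
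For $m\in(V\ot\M(\la))^T$ we have $(\mathsf C-c_\la)\,\psi(m)=\psi(\ad e(m))$.
\end{lem}

\begin{proof}
Write $m=\sum_\nu m_\nu$ with $m_\nu\in V_\nu\ot\M(\la)_{-\nu}$. Letting $\Omega$ act on the second factor only, we get
\[
\hb\,c_\la m=\hb\sum_\nu c_\nu m_\nu+\sum_\beta q_\beta\,m\,(1\ot e_\beta f_\beta).
\]
Now $m(1\ot e_\beta)=\hb\,(e_\beta\ot1)m-\hb\ad e_\beta(m)$. Substitute this, divide by $\hb$, and apply $\psi$. Right multiplication by $1\ot f_\beta$ becomes multiplication by $\chi(f_\beta)$, so only the simple roots survive. The result is $c_\la\psi(m)=\mathsf C\psi(m)-\psi(\ad e(m))$.
\end{proof}

Both lemmas survive any base change. Specializing at $\mu$ gives the following.

\begin{cor}\label{cor:special}
Let $\la\in\bX$ and $\mu\in\ft^*$. A morphism $\varphi:\MM(\mu)\to V\ot\MM(\la+\mu)$ is determined by the vector $\psi(\varphi(\bv))\in V$. This vector is killed by $\mathsf C(\mu)-c_\la(\mu)$, and
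$c_\la(\mu)=\frac12(\la+\mu,\la+\mu)-\frac12(\mu,\mu)$.
\end{cor}

\begin{prop}\label{prop:alg}
The map $\psi$ restricts to an isomorphism $\Ma_{V,\la}\simto\EE_{V,\la}$, and $\ka$ is its composition with the projection to $V_\la\ot\sh$.
\end{prop}

\begin{proof}
The claim about $\ka$ is clear. By the two lemmas, $\psi$ embeds $\Ma_{V,\la}$ in $\EE_{V,\la}$. The image is saturated in $\HH_V$. Indeed, suppose that $\psi(m)=ph$ with $m\in\Ma_{V,\la}$ and $p\ne0$. Then $\delta(m)=p\,(h,0)$. As $\delta$ is split injective, $(h,0)=\delta(m')$ for some $m'$, and $m'$ is $B$-invariant.

It remains to see that $\Ma_{V,\la}$ has rank at least $\dim V_\la$. By the tensor identity, $V\ot\M(\la)$ has a filtration with subquotients $V_\nu\ot\M(\la-\nu)$, one for each weight $\nu$ of $V$. The element $\Omega$ acts on these by distinct scalars, so the filtration splits over $\qh$. The summand $V_\la\ot\M(0)$ then provides $\dim V_\la$ independent morphisms.
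\end{proof}

\subsection{Simple reflections}\label{ss:simple}
Let $s=s_\alpha$. Define $\sigma_\alpha:\HH_V\to\HH_V$ by
\[
\sigma_\alpha(v\ot p)=\sum_{k\ge0}(-f_\alpha)^kv\ot\frac{\alv(\alv-\hb)\cdots(\alv-(k-1)\hb)}{k!}\,s(p).
\]
This map is $s$-semilinear, has degree $0$, and is the identity modulo $\spl$. If $n=-\mu(\alv)\in\Z_{\ge0}$, the binomial formula gives
\begin{equation}\label{eq:sigma}
(\sigma_\alpha h)(s\mu)=(1-f_\alpha)^n\,h(\mu)\qquad(h\in\HH_V).
\end{equation}

\begin{prop}\label{prop:sigma}
The map $\sigma_\alpha$ commutes with $\mathsf C$. The operator $\Aa_s$ exists, and it satisfies
\[
\psi\circ\Aa_s=\sigma_\alpha\circ\psi,\qquad\Aa_s(m*m')=\Aa_s(m)*\Aa_s(m').
\]
\end{prop}

\begin{proof}
Let $m\in\Ma_{V,\la}$ be homogeneous, and let $\mu\in\bX$ with $n=-\mu(\alv)\gg0$. For $y\in V\ot\MM(\la+\mu)$ we have $\psi(y\cdot f_\alpha)=(1-f_\alpha)\psi(y)$. So by \eqref{eq:sigma},
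\begin{equation}\label{eq:value}
\psi\bigl(\varphi_m(\mu)\,j_\mu(\bv)\bigr)=\psi\bigl(m(\mu)\cdot f_\alpha^{\,n}\bigr)=(\sigma_\alpha\psi m)(s\mu).
\end{equation}
Apply Corollary~\ref{cor:special} to $\varphi_m(\mu)\circ j_\mu:\MM(s\mu)\to V\ot\MM(\la+\mu)$. It shows that $\mathsf C(s\mu)$ acts on the vector \eqref{eq:value} by
\[
\tfrac12(\la+\mu,\la+\mu)-\tfrac12(s\mu,s\mu)=c_{s\la}(s\mu).
\]
By density, $\sigma_\alpha\psi m\in\EE_{V,s\la}$. Since $s(c_\la)=c_{s\la}$ and the eigenspaces span $\qh\ot_{\sh}\HH_V$, the map $\sigma_\alpha$ commutes with $\mathsf C$.

By Proposition~\ref{prop:alg} we can now define $\Aa_s=\psi^{-1}\sigma_\alpha\psi$. Since $\chi(f_\alpha)=1$, we have $\psi\circ(\id_V\ot j_{\la+\mu})=\psi$. So the two sides of \eqref{eq:Theta}, evaluated at $\bv$, have the same image \eqref{eq:value} under $\psi$. They are equal by Corollary~\ref{cor:special}.

Finally, $\varphi_{m*m'}(\mu)=(\id_V\ot\varphi_{m'}(\la+\mu))\circ\varphi_m(\mu)$. Applying \eqref{eq:Theta} twice, we see that $\Aa_s(m)*\Aa_s(m')$ satisfies the relation that characterizes $\Aa_s(m*m')$.
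\end{proof}

\subsection{Highest and lowest weights}
For $\nu$ dominant, let $V^\nu$ be the simple module with highest weight vector $v_\nu$. The element $m_\nu=v_\nu\ot\bv$ generates $\Ma_{V^\nu,\nu}$. For $m'\in\Ma_{V',\mu}$ we have $m_\nu*m'=v_\nu\ot m'$. The $\sh$-actions on $\M(\mu)$ and $\M(\nu+\mu)$ differ by $\tau_\nu$, so
\begin{equation}\label{eq:hw}
\psi(m_\nu*m')=v_\nu\ot\tau_\nu(\psi m'),
\end{equation}
where $\tau_\nu$ acts on the factor $\sh$.

\begin{lem}\label{lem:gen}
Let $\cN_{V,\la}\subset\Ma_{V,\la}$ be a family of saturated submodules, stable under morphisms of $G$-modules and closed under $*$. Assume that $\cN_{V,\la}=\Ma_{V,\la}$ whenever $V$ is simple and $\la$ is its highest or lowest weight. Then equality holds for all $V$ and $\la$.
\end{lem}

\begin{proof}
Let $v\in V_\la$. We first recall a construction from \cite{PRV}. Choose an antidominant weight $\mu$ such that $\nu=\la-\mu$ is dominant and $e_\alpha^{1-\mu(\alv)}V=0$ for all $\alpha$. Let $V'$ be the simple module with lowest weight vector $v'$ of weight $\mu$. As a $\fu$-module, $V'$ is generated by $v'$ with defining relations $e_\alpha^{1-\mu(\alv)}v'=0$ \cite[\S21.4]{Hu}. So $v'\mapsto v$ extends to a highest weight vector of weight $\nu$ in $\Hom(V',V)$. This gives a $G$-morphism $\pi:V^\nu\ot V'\to V$ with $\pi(v_\nu\ot v')=v$.

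By Proposition~\ref{prop:alg} there is $m'\in\Ma_{V',\mu}$ with $\ka(m')=v'\ot p$ and $p\ne0$. Then $\pi(m_\nu*m')$ lies in $\cN_{V,\la}$, and by \eqref{eq:hw} its image under $\ka$ is $v\ot\tau_\nu(p)$. So $\cN_{V,\la}$ has rank $\dim V_\la$. Being saturated, it equals $\Ma_{V,\la}$.
\end{proof}

\section{Differential operators on the basic affine space}\label{sec:D}

\subsection{Comparison with Verma modules}\label{ss:D-M}

\begin{lem}\label{lem:D}
The formula $\sum_iv_i\ot\bv u_i\mapsto\sum_i(g\cdot v_i)\,R_{u_i}$ defines an isomorphism of graded $\sh$-modules $\Ma_{V,\la}\simto\Mg_{V,\la}$ that respects the products.
\end{lem}

\begin{proof}
Here $g\cdot v_i$ is regarded as a $V$-valued function on $G$. Since $G\to\X$ is a principal $U$-bundle, the map $h\ot\bv u\mapsto hR_u$ identifies $(\C[G]\ot\M)^U$ with $\Dh(\X)$. Evaluation at $1\in G$ identifies the $G$-invariants of $V\ot\C[G]\ot\M$ with $V\ot\M$, and it turns right translation by $B$ into the diagonal action. This gives the bijection.

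For $x\in\g$ we have
\[
R_x\circ(g\cdot v)R_u=(g\cdot v)R_{ux}-\hb\,(g\cdot xv)R_u .
\]
So composing with $R_x$ on the left corresponds to the right action of $x$ on $V\ot\M$. For $x\in\ft$ this gives $\sh$-linearity. It also shows that the product of the operators attached to $m=\sum v_i\ot\bv u_i$ and to $m'$ is attached to $\sum v_i\ot(m'\cdot u_i)=m*m'$.
\end{proof}

From now on we identify $\Mg_{V,\la}$ with $\Ma_{V,\la}$.

\subsection{Partial Fourier transforms}
Write $\bar\psi(m)\in V$ for the reduction of $\psi(m)$ modulo $\spl$.

\begin{lem}\label{lem:Fourier}
We have $\bar\psi\circ\Ag_s=\bar\psi$.
\end{lem}

\begin{proof}
We may assume that the derived group of $G$ is simply connected. Extend $\chi$ by zero on $\fb$, and let $\xi=-\chi\in(\g/\fu)^*$, a covector at the base point of $\X$. The symbol of $R_x$ at $\xi$ is $\chi(x)$. So $\bar\psi(m)$ is the value at $\xi$ of the operator $m$ reduced modulo $\hb$. In the chart of \S\ref{ss:W}, the $T^*\C^2$-component of $\xi$ is $(a,b,\partial_a,\partial_b)=(1,0,0,-1)$. This point is fixed by \eqref{eq:Fourier}, and $\mathbf F_\alpha$ does not change the other coordinates.
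\end{proof}

\section{Equivariant cohomology and the Satake equivalence}\label{sec:satake}

\subsection{Total cohomology}\label{ss:equiv}
We recall the following from \cite[\S3]{MV}. The closure $\overline\fT_\nu$ is the union of the $\fT_{\nu'}$ with $\nu'\ge\nu$. The cohomology $\coH^\bullet(\fT_\nu,t_\nu^!\cF)$ is concentrated in degree $\nu(2\rhov)$. In that degree it agrees with cohomology with supports in $\overline\fT_\nu$, which maps isomorphically onto $V_\nu\subset\coH^\bullet(\Gr,\cF)$.

It follows that $\coH^\bullet_A(\fT_\nu,t_\nu^!\cF)=V_\nu\ot\sh$. The parity of $\nu(2\rhov)$ is constant on each component of $\Gr$, so the long exact sequences for closed unions of orbits $\fT_\nu$ break into short ones. Hence equivariant cohomology with supports in $\overline\fT_\nu$ embeds in $\coH^\bullet_A(\Gr,\cF)$, and its part of degree $\nu(2\rhov)$ is $V_\nu$. As in \cite[\S2]{YZ}, these subspaces give a natural isomorphism
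\[
\HH_V\simto\coH^\bullet_A(\Gr,\cF).
\]
Under it, the classes supported on $\overline\fT_\nu$ form $\bigoplus_{\nu'\ge\nu}V_{\nu'}\ot\sh$, and their restriction to $\fT_\nu$ is the projection to $V_\nu\ot\sh$. Forgetting equivariance is reduction modulo $\spl$. In particular, $\kt$ is the $V_\la\ot\sh$-component of $\gamma$.

\subsection{The Chern class}
Let $\cL$ be the ample determinant line bundle attached to $\check V$. Its fiber at $g\Gv(\OO)$ is
\[
\det\bigl(\check V[\![z]\!]/\Lambda\bigr)\ot\det\bigl(g\check V[\![z]\!]/\Lambda\bigr)^{-1}
\]
for any sufficiently small lattice $\Lambda$. It is $\Gv(\OO)\rtimes\C^\times$-equivariant. Since $\sum\varpi=0$, its weight at $\bnu$ is
\[
\sum_\varpi\Bigl(\nu(\varpi)\,\varpi+\tfrac\hb2\,\nu(\varpi)(\nu(\varpi)-1)\Bigr)=c_\nu .
\]

Cup product with the ordinary Chern class $c_1(\cL)$ is the action on $V$ of an element of $\bigoplus_\alpha\g_\alpha$; see \cite{Gi2} and \cite[\S5]{YZ}. With the root vectors of \S\ref{ss:Gr}, this element is $e$. Indeed, restriction to the Levi subgroup is computed on orbits that retract onto $\Gr_{\check L_\alpha}$, so the $\alpha$-component is the class of $\cL|_{\Gr_{\check L_\alpha}}$. On the neutral component, this bundle is the power of the ample generator given by the Dynkin index $\frac12\sum\alpha(\varpi)^2=q_\alpha$.

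\begin{lem}\label{lem:chern}
Cup product with the equivariant Chern class $c_1^A(\cL)$ acts on $\HH_V$ as $\mathsf C$.
\end{lem}

\begin{proof}
Let $v\in V_\nu$. The class $c_1^A(\cL)\cdot v$ is supported on $\overline\fT_\nu$ and has degree $\nu(2\rhov)+2$. So it has one component in $V_\nu\ot\spl$ and one in $\bigoplus_\alpha V_{\nu+\alpha}$. The first is $c_\nu v$, because $\fT_\nu$ contracts equivariantly to $\bnu$. The second can be read off modulo $\spl$, so it is $ev$.
\end{proof}

\subsection{Cofibers}

\begin{prop}\label{prop:top}
The module $\Mt_{\cF,\la}$ is free, and $\gamma$ is split injective with image $\EE_{V,\la}$.
\end{prop}

\begin{proof}
We may assume that $\cF$ is simple and that its support $Y$ contains $\bla$. Then $Y$ is projective, and $\cF$ underlies a pure Hodge module, of weight $d$ say \cite{Sa}. Loop rotation contracts the big cell of $\Gr$ to the base point. Translating by $z^\la$, we obtain an affine open neighborhood $O\subset Y$ of $\bla$ that is contracted to $\bla$ by a cocharacter of $A$. By the contraction lemma \cite{Sp}, the map $\coH^k(i_\la^!\cF)\to\coH^k_c(O,\cF)$ is an isomorphism. So we have an exact sequence
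\[
\coH^{k-1}(Y\smallsetminus O,\cF)\to\coH^k(i_\la^!\cF)\to\coH^k(Y,\cF).
\]
The first term has weights at most $d+k-1$, since $Y\smallsetminus O$ is projective. The second has weights at least $d+k$. Hence $\coH^\bullet(i_\la^!\cF)\to V$ is injective.

The spectral sequence $\sh\ot\coH^\bullet(i_\la^!\cF)\Rightarrow\Mt_{\cF,\la}$ therefore embeds in the one for $\coH^\bullet_A(\Gr,\cF)$. The latter degenerates by \S\ref{ss:equiv}, so the former does too. Thus $\Mt_{\cF,\la}$ is free, and its reduction modulo $\spl$ is $\coH^\bullet(i_\la^!\cF)$. By \S\ref{ss:conv}, $\gamma$ is split injective.

The image lies in $\EE_{V,\la}$ by Lemma~\ref{lem:chern}, since $c_1^A(\cL)$ restricts to $c_\la$ at $\bla$. As $\bla$ is the only fixed point in $\fT_\la$, the localization theorem shows that $\kt$ is an isomorphism over $\qh$. So the image has rank $\dim V_\la$. Being saturated, it equals $\EE_{V,\la}$.
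\end{proof}

\subsection{Convolution with a highest weight class}

\begin{lem}\label{lem:hwtop}
Suppose that $\cS(\cF)=V^\nu$, and let $m\in\Mt_{\cF,\nu}$ satisfy $\gamma(m)=v_\nu$. Then $m\diamond h=v_\nu\ot\tau_\nu(h)$ for all $\cF'$ and all $h\in\HH_{V'}$, where $V'=\cS(\cF')$.
\end{lem}

\begin{proof}
By semilinearity we may assume that $h\in V'_\mu$. Then $m\diamond h$ is supported on $z^\nu\overline\fT_\mu=\overline\fT_{\nu+\mu}$ and has degree $(\nu+\mu)(2\rhov)$. So it lies in $(V^\nu\ot V')_{\nu+\mu}$, and we can compute it non-equivariantly.

The isomorphism $\coH^\bullet(\Gr,\cF\star\cF')\cong V^\nu\ot V'$ is defined by fusion \cite[\S\S5--6]{MV}. One considers the family over $x\in\C$ that classifies a modification of the trivial bundle at $x$ followed by a modification at $0$. The cohomology of the twisted product sheaf along the fibers is a constant sheaf on $\C$. Its stalk is $\coH^\bullet(\Gr,\cF\star\cF')$ at $x=0$, and $V^\nu\ot V'$ elsewhere.

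Requiring the first modification to be $(z-x)^\nu$ defines a closed subfamily, isomorphic to $\C\times\Gr$. Push-forward from it is a morphism of constant sheaves with source $\coH^\bullet(i_\nu^!\cF)\ot V'$. At $x=0$ this morphism is the pairing \eqref{eq:pairing}. At $x\ne0$ it is the tensor product of $\gamma$ with the action of $(z-x)^\nu\in\Gv(\OO)$ on $V'$. That action is trivial, because $\Gv(\OO)$ is connected. Hence $m\diamond h=v_\nu\ot h$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
The first sentence is the combination of Propositions~\ref{prop:alg} and~\ref{prop:top}. Both $\ka$ and $\kt$ correspond to the projection $\EE_{V,\la}\to V_\la\ot\sh$, which is injective.
\end{proof}

\subsection{Weyl group symmetries}\label{ss:proofW}

\begin{lem}\label{lem:rigid}
Let $w\in W$, and let $\theta:\HH_V\to\HH_V$ be a $w$-semilinear map of degree $0$ that commutes with $\mathsf C$. If $\theta$ vanishes modulo $\spl$, then $\theta=0$.
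\end{lem}

\begin{proof}
The map $\theta$ is determined by $\theta|_V\in\End(V)\ot\sh$. Suppose that it is nonzero, and let $\theta_k$ be its component of lowest polynomial degree $k\ge1$. All the $c_\nu$ lie in $\spl$, so the relation $\mathsf C\theta=\theta\mathsf C$ gives $[e,\theta_k]=0$. Since $\theta$ has degree $0$, the coefficients of $\theta_k$ have weight $-2k$ for $2\rhov$. But $e$ and $2\rhov$ belong to an $\mathfrak{sl}_2$-triple, so the kernel of $\ad e$ on $\End(V)$ has only non-negative weights. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
It is enough to treat $w=s=s_\alpha$. A lift of $s$ to $N_\Gv(\Tv)$ acts on $\coH^\bullet_A(\Gr,\cF)=\HH_V$ by an $s$-semilinear map $\Xi$ of degree $0$, and $\gamma\circ\At_s=\Xi\circ\gamma$. This map commutes with $\mathsf C$, because $\cL$ is $\Gv\times\C^\times$-equivariant. It is the identity modulo $\spl$, because $\Gv$ is connected. By Proposition~\ref{prop:sigma}, Lemma~\ref{lem:rigid} applies to $\Xi-\sigma_\alpha$. Hence $\Xi=\sigma_\alpha$, and $\zeta$ identifies $\Aa_s$ with $\At_s$. In particular $\Aa_s$ is bijective.

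Now let $\cN_{V,\la}$ be the set of $m$ with $\Ag_s(m)=\Aa_s(m)$. Both operators are $s$-semilinear, natural in $V$ and multiplicative. So these sets are saturated submodules, stable under $G$-morphisms and closed under $*$.

Suppose that $V$ is simple and that $\la$ is its highest or lowest weight. By Theorem~\ref{thm:iso}, $\Ma_{V,\la}$ is free of rank one, on a generator $m$ with $\bar\psi(m)\ne0$. Both $\Ag_s(m)$ and $\Aa_s(m)$ generate $\Ma_{V,s\la}$, so they differ by a factor in $\sh^\times=\C^\times$. By Lemma~\ref{lem:Fourier} and Proposition~\ref{prop:sigma}, $\bar\psi$ sends each of them to $\bar\psi(m)$. So the factor is $1$, and we conclude by Lemma~\ref{lem:gen}.
\end{proof}

\subsection{Convolution}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The geometric and algebraic products agree by Lemma~\ref{lem:D}. Use $\zeta$ to transport the topological product to a product $*'$ on the modules $\Ma_{V,\la}$. Let $\cN_{V,\la}$ be the set of $m$ such that $m*'m'=m*m'$ for all $V'$, $\mu$ and $m'\in\Ma_{V',\mu}$. These sets are saturated submodules. They are stable under $G$-morphisms by naturality, and closed under $*$ by associativity.

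By \eqref{eq:hw} and Lemma~\ref{lem:hwtop}, $\cN_{V^\nu,\nu}$ contains the generator $m_\nu$. The operators $\At_w=\Aa_w$ are bijective and respect both products, by \S\ref{ss:convolution} and Proposition~\ref{prop:sigma}. So they preserve the family $\cN$. Taking $w$ to be the longest element, we get $\cN_{V^\nu,\la}=\Ma_{V^\nu,\la}$ for the lowest weight $\la$ as well. Lemma~\ref{lem:gen} finishes the proof.
\end{proof}

Theorems~\ref{thm:iso}, \ref{thm:W} and~\ref{thm:conv}, with Lemma~\ref{lem:D}, prove the theorem of the introduction.

\section{Complementary results}\label{sec:classical}

\subsection{Classical analogue}
The case $\hb=0$, treated in \cite[\S1.7]{GR}, follows as well.

\begin{prop}
Reduction modulo $\hb$ gives isomorphisms
\[
\Mt_{\cF,\la}/\hb\ \simto\ \coH^\bullet_\Tv(i_\la^!\cF),\qquad
\Ma_{V,\la}/\hb\ \simto\ \bigl(V\ot\mathrm S(\g/\fu)\ot\C_{-\la}\bigr)^B .
\]
\end{prop}

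\begin{proof}
The first follows from the degeneration of the spectral sequence in Proposition~\ref{prop:top}. For the second, let $\overline\EE$ be the kernel of $\mathsf C-c_\la$ on $\HH_V/\hb$. It has rank $\dim V_\la$, because the $c_\nu$ are distinct modulo $\hb$. It contains $\EE_{V,\la}/\hb$, which is a direct summand of $\HH_V/\hb$ of the same rank, so the two are equal. By Lemmas~\ref{lem:split} and~\ref{lem:casimir} at $\hb=0$, the map $\psi$ embeds the target in $\overline\EE$. The composite $\Ma_{V,\la}/\hb\to\overline\EE$ is bijective, and the claim follows.
\end{proof}

Hence $\zeta$ reduces to an isomorphism between the two targets, which respects the products. The classical Weyl group operators of \cite[\S5.2]{GR} are semilinear, natural, bijective and multiplicative, and they are normalized so as to preserve evaluation at $\chi$. These are the only properties of $\Ag_s$ used in \S\ref{ss:proofW}, and the proof of Lemma~\ref{lem:gen} is valid modulo $\hb$. So those operators also agree with the topological ones.

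\end{document}
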